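\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Ui}{U_{\rm init}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tp}{\tilde\partial_t}
\newcommand{\tn}{\tilde\nabla}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Direct Proof of the DC Kerr Effect}
\author{Claude}
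\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eptaminitakis and Stefanov on the DC Kerr effect. It provides exact solutions of the Maxwell system with a Kerr nonlinearity in which a beam of wavelength $2\pi h$ crosses a strong stationary field and has its two polarizations retarded by different amounts. We need neither an approximate solution nor a stability theorem. One energy estimate bounds the profile of the exact solution uniformly in $h$, and the expansion to all orders follows by substituting one identity into itself. We also obtain uniqueness in a larger class, and deduce the recovery of the nonlinear susceptibility.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of Eptaminitakis and Stefanov \cite{ES} on the DC Kerr effect. In this effect, see \cite{Boyd}, an isotropic medium with a cubic response becomes birefringent in a strong stationary electric field. When a weak beam crosses the field at a right angle, its component along the field is retarded three times as much as the other one. Linearly polarized light therefore comes out elliptically polarized in general.

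With $\varepsilon_0=\mu_0=1$ and no linear susceptibility, the model is
\begin{equation}\label{Max}
\begin{gathered}
\p_tD=\curl H,\qquad \p_tH=-\curl E,\qquad \div D=\div H=0,\\
D=E+\chi|E|^2E,
\end{gathered}
\end{equation}
where $\chi=\chi^{(3)}(x)$ is the third order susceptibility. The stationary field has size $h^{1/2}$. The beam has size $h^{3/2}$ and frequency $1/h$, so the data are large in the norms of the usual existence theory.

The proof in \cite{ES} has the two customary steps of weakly nonlinear geometric optics. First, an approximate solution of high order is built from a hierarchy of polarization conditions, transport equations for the nonzero harmonics, and wave equations for the zeroth ones. Then a stability theorem of Gu\`es \cite{Gues} yields an exact solution nearby. The recent works \cite{NSB,Nathe} on related inverse problems follow the same plan.

We start from the exact solution instead, and use two observations. First, the coefficients of the system depend on the normalized beam only through $h$ times that beam. Once the free wave is subtracted, the rest also vanishes for small $t$. As a result, one energy estimate gives existence and bounds all derivatives of the profile $V$ of that rest, uniformly in $h$. Second, $V$ satisfies an exact identity
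\[
V=V_0+hF(h,V),
\]
where $V_0$ is explicit and $F$ is polynomial in $V$. The map $F$ loses derivatives, so the identity is not suited to constructing $V$. But all derivatives are already bounded, and each substitution of the identity into itself gives one more term of the expansion. There are no solvability conditions to check, because $V$ is known to exist. The same argument expands the strong field and the free wave. Apart from standard facts on Sobolev spaces, elliptic regularity and the linear wave equation, we quote only local existence for symmetric hyperbolic systems, at a fixed $h$.

The ingredients have a long history. Treating the phase as an independent variable in the exact equation is the singular system method of Joly, M\'etivier and Rauch \cite{JR,JMR}. Energy estimates in which a large skew-symmetric term drops out are those of Klainerman and Majda \cite{KM}. That initial bounds on time derivatives persist is the bounded derivative principle of Kreiss \cite{Kreiss,BK}. Bounding an exact amplitude before expanding it is also Grenier's approach to the nonlinear Schr\"odinger equation \cite{Grenier}. For the Kerr--Maxwell system in another regime, a continuity argument with space-time derivatives is used in \cite{DST}. The scaling, the results, and the contraction in Section~\ref{sec_strong} come from \cite{ES}. Our contribution is the way these tools are combined, which removes both the hierarchy and the stability theorem.

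\section{Main results}\label{sec_main}

Let $0<R<R_0$, put $B_0=B(0,R_0)$, and let $\chi\in C_0^\infty(B(0,R))$ be real valued. Eliminating $H$ from \eqref{Max} leads to
\begin{gather}
\p_t^2E-\Delta E+\nabla\div E=-\chi\,\p_t^2(|E|^2E),\label{wave}\\
\div(E+\chi|E|^2E)=0.\label{div}
\end{gather}
We let the beam travel in the direction $e_1$, and set $\phi_\pm=x_1\mp t$ and $\phi=\phi_+$. The initial conditions are
\begin{equation}\label{IC}
E|_{t=0}=h^{1/2}\uE(x,h)+2h^{3/2}\Ui(x)\cos\frac{x_1}{h},\qquad \p_tE|_{t=0}=0,
\end{equation}
where $\Ui\in C_0^\infty(\R^3;\R^3)$, $\div\Ui=0$ and $U_{{\rm init},1}=0$. These data launch two waves, with phases $\phi_+$ and $\phi_-$. As in \cite{ES}, the source is placed so that the second one moves away from the medium:
\begin{equation}\label{away}
x-te_1\notin B(0,R)\quad\text{for all }x\in\supp\Ui,\ t\ge0.
\end{equation}
For a constant field $\uE_0$, the phase retardation is
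\begin{equation}\label{tau}
\tau(x)=\frac12|\uE_0|^2\int_{-\infty}^0\chi(x+re_1)\,\dd r.
\end{equation}

We write $\Delta_D$ for the Dirichlet Laplacian in $B_0$. The set $\B^m_\sigma$ consists of the families $w_h\in C([0,T];H^m(\R^3))$ with $\|\p_x^\alpha w_h(t)\|_{L^2}\le\sigma h^{-|\alpha|}$ for $|\alpha|\le m$ and $t\in[0,T]$. In parts \ref{b} and \ref{c} below, $O(h^p)$ denotes a term which, for small $h$, is the restriction to $[0,T]\times B(0,R)$ of an element of $h^p\B^m_\sigma$ with some $\sigma>0$.

\begin{theorem}[{\cite[Theorem 1]{ES}}]\label{thm_main}
Fix $T>0$ and an integer $m\ge3$.
\begin{enumerate}[label=(\alph*),wide]
\item\label{a} \emph{[The strong field.]} Let $s>5/2$ and $\epsilon>0$, and let $u_f\in H^s(B_0)$ be the harmonic extension of $f\in H^{s-1/2}(\p B_0)$. For small $h$, there is exactly one curl free $\uE\in H^{s-1}(B_0)$, with the same tangential trace on $\p B_0$ as $\nabla u_f$ and with $\|\uE-\nabla u_f\|_{H^{s-1}}\le\epsilon$, such that $h^{1/2}\uE$ is a stationary solution of \eqref{wave}, \eqref{div}. It has a complete expansion $\uE\sim\sum_{k\ge0} h^k\uE_k$ in $H^{s-1}(B_0)$, in which
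\[
\uE_0=\nabla u_f,\qquad \uE_1=-\nabla\Delta_D^{-1}\div(\chi|\nabla u_f|^2\nabla u_f).
\]

\item\label{b} \emph{[The beam alone.]} Let $\uE=0$. For small $h$, the problem \eqref{wave}, \eqref{IC} has a solution on $[0,T]\times\R^3$, and in $B(0,R)$,
\[
E=h^{3/2}\Ui(x-te_1)\cos(\phi/h)+O(h^{5/2}).
\]

\item\label{c} \emph{[The beam in the strong field.]} Let $\uE$ be given by \ref{a} with $s\ge m+1$ and $f=|\uE_0|x_3$, $|\uE_0|$ constant, and extend it to a curl free field on $\R^3$ as in Section~\ref{sec_strong}. For small $h$, the problem \eqref{wave}, \eqref{IC} has a solution on $[0,T]\times\R^3$. There are smooth profiles $U_k(t,x,\theta)$, $2\pi$-periodic in $\theta$ and independent of $h$, such that in $B(0,R)$, for every $n\ge1$,
\begin{equation}\label{full}
E=h^{1/2}\uE+h^{3/2}\sum_{k<n}h^kU_k(t,x,\phi/h)+O(h^{n+3/2}).
\end{equation}
The leading profile is
\begin{equation}\label{U0}
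U_0=\big(0,\ U_{{\rm init},2}(x-te_1)\cos(\theta+\tau(x)),\ U_{{\rm init},3}(x-te_1)\cos(\theta+3\tau(x))\big),
\end{equation}
and in particular,
\begin{equation}\label{lead}
E=h^{1/2}|\uE_0|e_3+h^{3/2}\big(\uE_1(x)+U_0(t,x,\phi/h)\big)+O(h^{5/2}).
\end{equation}
\end{enumerate}
In \ref{b} and \ref{c}, the solution satisfies \eqref{div} in $B_0$. With $H=-\int_0^t\curl E\,\dd t'$, it is the only solution for which $(E-h^{1/2}\uE,H)\in C([0,T];H^3(\R^3))$. In particular, it is the only one with $E-h^{1/2}\uE\in C([0,T];H^4(\R^3))$.
\end{theorem}

In \cite[Proposition 3]{ES}, uniqueness is proved in $h^M\B^m_\sigma$-neighborhoods of a finite asymptotic solution, with $m\ge3$ for the pair $(E,H)$ and with $m\ge4$ for $E$ alone. Those neighborhoods are contained in our two classes. The expansion on all of $\R^3$ is given by \eqref{global} below.

\begin{remark}
At two places, our wording follows the proof in \cite{ES} and not the printed statement. First, the boundary condition in \ref{a} is written there as $\uE=\nabla u_f$, but only its tangential part is imposed. The normal part cannot be added: pairing \eqref{div} with $u_f$ would then give $\int\chi|\uE|^2\uE\cdot\nabla u_f\,\dd x=0$, which is false for small $h$ if $\int\chi|\nabla u_f|^4\,\dd x\ne0$. Second, the stationary term $h^{3/2}\uE_1$ is part of the ansatz in \cite{ES}, but is left out of the formula corresponding to \eqref{lead}. It has to be kept, since $\div\uE_1=-|\uE_0|^3\p_3\chi$.
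\end{remark}

The solution of the inverse problem is a quick consequence.

\begin{theorem}[{\cite[Theorem 2]{ES}}]\label{thm_inv}
In Theorem~\ref{thm_main}\ref{c}, let $\uE_0\neq0$, $T=2R_0$ and $\supp\Ui\subset B_0$. Assume that the rays in the direction $e_1$ starting from $\supp U_{{\rm init},2}$ cover $B(0,R)$. Then the values of $E$ on $[0,T]\times\{x_1=R\}$, for all small $h$, determine the X-ray transform of $\chi$ in the direction $e_1$. The same measurements for all rotations of the setup determine $\chi$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec_red} derives the equation for the beam and proves uniqueness. Section~\ref{sec_go} contains the substitution lemma, the free wave, and the system for the profile. We construct the strong field in Section~\ref{sec_strong} and the exact solution in Section~\ref{sec_exact}. The profile is expanded in Section~\ref{sec_exp}, and Section~\ref{sec_inv} deals with the inverse problem.

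\section{Reduction to a system for the beam}\label{sec_red}

Put $g(p)=|p|^2p$. Its derivative $g'(p)=|p|^2\Id+2p\otimes p$ is symmetric. Let $\uE$ be bounded, stationary and curl free, and write $E=h^{1/2}\uE+h^{3/2}u$. Then
\begin{equation}\label{Dsplit}
E+\chi g(E)=h^{1/2}\big(\uE+h\chi g(\uE)\big)+h^{3/2}\big(u+hN(u)\big),
\end{equation}
where $N(u)=h^{-1}\chi\big(g(\uE+hu)-g(\uE)\big)$. Explicitly,
\begin{gather}
N(u)=\chi\Big(g'(\uE)u+h\big(|u|^2\uE+2(\uE\cdot u)u\big)+h^2|u|^2u\Big),\label{N}\\
S(u):=N'(u)=\chi\,g'(\uE+hu).\label{S}
\end{gather}
Since $\curl\curl=\nabla\div-\Delta$, the problem \eqref{wave}, \eqref{IC} becomes
\begin{equation}\label{beam}
\p_t^2\big(u+hN(u)\big)+\curl\curl u=0,\qquad (u,\p_tu)|_{t=0}=\big(2\Ui\cos(x_1/h),0\big).
\end{equation}
Let $b=h^{-3/2}H=-\int_0^t\curl u\,\dd t'$. Integrating \eqref{beam} once in $t$, we get
\begin{equation}\label{beam1}
\p_t\big(u+hN(u)\big)=\curl b,\qquad \p_tb=-\curl u.
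\end{equation}

\begin{proposition}\label{pr_uniq}
Fix $h$. Let $(u,b)$ and $(\tilde u,\tilde b)$ be solutions of \eqref{beam1} in $C([0,T];H^3(\R^3))$ with the same initial values. If $h|S(u)|\le1/2$, they coincide.
\end{proposition}

\begin{proof}
Suppose that they agree on $[0,t_0]$ with $0\le t_0<T$. For $t$ near $t_0$ we have $h|S(\tilde u)|\le3/4$ by continuity. By the inverse function theorem, $\p_t\tilde u=(\Id+hS(\tilde u))^{-1}\curl\tilde b$. This is bounded, and so is $\p_tu$. The differences $w=\tilde u-u$ and $k=\tilde b-b$ solve
\[
(\Id+hS(u))\p_tw-\curl k=h\big(S(u)-S(\tilde u)\big)\p_t\tilde u=O(|w|),\qquad \p_tk+\curl w=0.
\]
Hence $I=\int\big(w\cdot(\Id+hS(u))w+|k|^2\big)\dd x$ satisfies $I'\le CI$, and the solutions agree beyond $t_0$. Thus they agree on $[0,T]$.
\end{proof}

\section{Geometric optics for the exact solution}\label{sec_go}

\subsection{The general setup}
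A family $z(h)$ in a Fr\'echet space, defined for small $h>0$, is called \emph{bounded} if each continuous seminorm of $z(h)$ stays bounded as $h\to0$. It has an \emph{expansion of order $n$} if $z=\sum_{k<n}h^kz_k+h^nr(h)$ with $r$ bounded. The coefficients $z_k$ are then unique. The expansion is \emph{complete} if this holds for all $n$. We call $F(h,z)$ \emph{admissible} if it is a finite sum of terms
\[
h^j\mathcal M\big(c_1(h),\dots,c_l(h),z,\dots,z\big),\qquad j\ge0,
\]
where $\mathcal M$ is a continuous multilinear map independent of $h$, and the $c_i$ have complete expansions.

\begin{lemma}\label{lm_sub}
Let $z$ be bounded, and let $z=z_0+hF(h,z)$ with $F$ admissible and $z_0$ independent of $h$. Then $z$ has a complete expansion with leading term $z_0$.
\end{lemma}

\begin{proof}
Boundedness is an expansion of order $0$. If $z$ has an expansion of order $n$, so does $F(h,z)$, by multilinearity. Then $z=z_0+hF(h,z)$ has one of order $n+1$.
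\end{proof}

For a function $Z(t,x,\theta)$ on $[0,T]\times\R^3\times S^1$, where $S^1=\R/2\pi\mathbb Z$, set
\[
\|Z(t)\|_n^2=\sum_{|\alpha|\le n}\|\p^\alpha Z(t)\|^2_{L^2(\dd x\,\dd\theta)},\qquad \p=\p_{t,x,\theta}.
\]
Note that time derivatives are included. Let $\X$ be the Fr\'echet space of smooth (scalar, vector or matrix valued) functions for which all the norms $\sup_t\|Z(t)\|_n$ are finite. For $n\ge6$,
\begin{equation}\label{prod}
\|\p^\beta Z\,\p^\gamma Z'\|_{L^2}\le C\|Z\|_n\|Z'\|_n\quad\text{if }|\beta|,|\gamma|\le n,\ |\beta|+|\gamma|\le n+1.
\end{equation}
Indeed, one of the two orders is at most $n-3$, and $H^3\subset L^\infty$ in four dimensions. So products are continuous on $\X$, as are derivatives. Let $\Box=\p_t^2-\Delta$. Its inverse $\Box^{-1}$ with zero Cauchy data is continuous on $\X$ by Duhamel's formula. Finally, the chain rule and the Sobolev embedding in $\theta$ show that
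\begin{equation}\label{trace}
Z\text{ bounded in }\X\quad\Longrightarrow\quad Z(t,x,\phi_\pm/h)\in\B^m_\sigma\ \text{ for some $\sigma$ and small $h$}.
\end{equation}

\subsection{The free wave}
Let $u^{\rm lin}$ solve $\Box u^{\rm lin}=0$ with the Cauchy data in \eqref{beam}. These data are divergence free. Therefore $\div u^{\rm lin}=0$ and $\p_t^2u^{\rm lin}+\curl\curl u^{\rm lin}=0$. Define $a_\pm(t,x,h)$ by
\[
e^{\ii\phi_\pm/h}a_\pm=e^{\mp\ii t\sqrt{-\Delta}}\big(e^{\ii x_1/h}\Ui\big),\quad\text{so that}\quad u^{\rm lin}=\Real\big(e^{\ii\phi_+/h}a_++e^{\ii\phi_-/h}a_-\big).
\]

\begin{lemma}\label{lm_free}
The amplitudes $a_\pm$ have complete expansions in $\X$ with leading terms $\Ui(x\mp te_1)$. All coefficients of $a_-$ vanish for $x\in B(0,R)$.
\end{lemma}

\begin{proof}
We have $\hat a_\pm(t,\xi)=e^{\mp\ii t\lambda}\hat U_{\rm init}(\xi)$ with $\lambda=|\xi+e_1/h|-1/h$. Since $|\lambda|\le|\xi|$, the $a_\pm$ are bounded in $\X$. The equation $\Box(e^{\ii\phi_\pm/h}a_\pm)=0$ reads $(\p_t\pm\p_1)a_\pm=\mp\frac{\ii h}2\Box a_\pm$. Hence
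\[
a_\pm(t,x)=\Ui(x\mp te_1)\mp\frac{\ii h}2\int_0^t(\Box a_\pm)(t-r,x\mp re_1)\,\dd r,
\]
and Lemma~\ref{lm_sub} applies. By the same formula and induction, the coefficients of $a_-$ are supported where $x+te_1\in\supp\Ui$. It remains to use \eqref{away}.
\end{proof}

Fix a real $\zeta\in C_0^\infty(B(0,R))$ equal to $1$ near $\supp\chi$, and put
\[
A(t,x,\theta,h)=\zeta(x)\Real\big(e^{\ii\theta}(a_++e^{2\ii t/h}a_-)\big).
\]
Then $A(t,x,\phi/h,h)=\zeta u^{\rm lin}$. By Lemma~\ref{lm_free}, $\zeta a_-$ is $O(h^\infty)$ in $\X$, and it stays so after multiplication by $e^{2\ii t/h}$. Thus $A$ has a complete expansion in $\X$. Its leading term is $\zeta A_0$, where
\[
A_0=\Ui(x-te_1)\cos\theta.
\]
Moreover, $e^{\ii\phi/h}(a_++e^{2\ii t/h}a_-)$ solves the wave equation with Cauchy data supported in $\supp\Ui$. By finite speed of propagation,
\begin{equation}\label{A0}
A=0\quad\text{for }t\le\delta:=\dist(\supp\zeta,\supp\Ui),\qquad\text{and }\delta>0.
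\end{equation}

\subsection{The system for the profile}
We look for the solution of \eqref{beam} in the form
\begin{equation}\label{u}
u=u^{\rm lin}+V(t,x,\phi/h,h).
\end{equation}
Under the substitution $\theta=\phi/h$, the operators $\p_t$ and $\nabla$ correspond to
\[
\tp=\p_t-h^{-1}\p_\theta,\qquad \tn=\nabla+h^{-1}e_1\p_\theta.
\]
Since $N$ contains the factor $\chi$, the value of $N(A+V)$ at $\theta=\phi/h$ is $N(u)$. So \eqref{u} solves \eqref{beam} whenever $W=(V,K)$ vanishes for small $t$ and solves
\begin{equation}\label{P}
\tp\big(V+hN(A+V)\big)=\tn\times K,\qquad \tp K=-\tn\times V.
\end{equation}

\section{The strong electric field}\label{sec_strong}

\begin{proof}[Proof of Theorem~\ref{thm_main}\ref{a}]
A stationary curl free field solves \eqref{wave} automatically. A field in $H^{s-1}(B_0)$ is curl free and has the required trace exactly when $\uE=\nabla u_f+\nabla w$ with $w|_{\p B_0}=0$. Then \eqref{div} says that $\Delta w=-h\div(\chi g(\uE))$. The problem is therefore equivalent to
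\begin{equation}\label{fix}
\uE=\nabla u_f-h\nabla\Delta_D^{-1}\div\big(\chi g(\uE)\big).
\end{equation}
The space $H^{s-1}(B_0)$ is an algebra, and $\nabla\Delta_D^{-1}\div$ is bounded on it. So for small $h$, the right-hand side of \eqref{fix} is a contraction of the closed ball of radius $\epsilon$ about $\nabla u_f$. This gives existence and uniqueness. Lemma~\ref{lm_sub} gives the expansion, and $\uE_0$, $\uE_1$ are read off from \eqref{fix}.
\end{proof}

From now on, $f=|\uE_0|x_3$ and $s\ge m+1\ge 4$, so that $\uE_0=|\uE_0|e_3$. The choice $f=0$ gives $\uE=0$ and $\tau=0$, hence \ref{b} is a special case of \ref{c}. We extend $w$ by a bounded linear operator $H^s(B_0)\to H^s(\R^3)$ and set $\uE=\uE_0+\nabla w$ on $\R^3$. Then $\uE-\uE_0$ has a complete expansion in $H^{s-1}(\R^3)$. The choice of the extension does not affect \eqref{beam}, which involves $\uE$ only on $\supp\chi$.

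The potential $u_f+w\in H^4(B_0)\subset C^2(B_0)$ solves a quasilinear equation with smooth coefficients. Its principal part $\Id+h\chi g'(\uE)$ is positive definite for small $h$. A $C^2$ solution of such an equation is smooth \cite[Lemma 17.16]{GT}, so $\uE\in C^\infty(B_0)$. Next, $f$ is smooth, so \ref{a} applies with every $s'\ge s$, and by uniqueness it produces the same field for small $h$. Consequently,
\begin{equation}\label{Eexp}
\zeta\uE\ \text{ has a complete expansion in }\X\text{ with leading term }\zeta\uE_0.
\end{equation}
In \eqref{N} and \eqref{S}, we may replace $\uE$ by $\zeta\uE$.

\section{Exact solutions}\label{sec_exact}

We use the classical local existence theorem in the following form, see \cite[Ch.~16, \S\S1--2]{Taylor}, and also \cite{Kato,Majda}. Consider a system
\[
M_0(t,y,W)\p_tW+\sum_jM_j(t,y,W)\p_{y_j}W=G(t,y,W),\qquad W|_{t=0}=0,
\]
with $y$ in a flat torus. Assume that the coefficients are smooth for $t\in[0,T]$ and $|W|\le\rho$, that all the matrices are symmetric, and that $M_0$ is positive definite. Then there is a unique smooth solution for small $t$. It can be continued as long as $|W|\le\rho/2$ and its $C^1$ norm stays bounded. We apply this for each $h$ separately.

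\begin{proposition}\label{pr_bound}
For small $h$, the system \eqref{P} has a smooth solution $W=(V,K)$ on $[0,T]\times\R^3\times S^1$ which vanishes for $t\le\delta$ and for $|x|\ge R+T$. It is bounded in $\X$, and $h|S(A+V)|\le1/2$.
\end{proposition}

\begin{proof}
Write $S=S(A+V)$ and $Y=h\tp=h\p_t-\p_\theta$. Then \eqref{P} reads
\begin{equation}\label{P2}
\tp V+S\,YV-\tn\times K=-S\,YA,\qquad \tp K+\tn\times V=0.
\end{equation}
We first solve this with $x$ in a torus of side greater than $2(R+T)$, on which \eqref{prod} holds as well. This makes sense because $\chi$ and $A$ are supported in $B(0,R)$. The system is symmetric, with $M_0=\diag(\Id+hS,\Id)$. By \eqref{S}, for small $h$ we have $h|S|\le1/2$ whenever $|W|\le\rho:=1/h$. So there is a local solution. By \eqref{A0} and uniqueness, it vanishes for $t\le\delta$. In particular, $\|W(0)\|_n=0$ for all $n$.

Fix $n\ge6$, and suppose that
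\begin{equation}\label{boot}
\|W(t)\|_n\le h^{-1/2}\quad\text{for }0\le t\le T',
\end{equation}
with some $T'\le T$. The constants below do not depend on $h$ or $T'$. We have $\|\zeta\uE+h(A+V)\|_n\le C$ by \eqref{Eexp} and \eqref{boot}. Then \eqref{S} and \eqref{prod} give
\begin{equation}\label{Sbound}
\|S\|_n\le C.
\end{equation}
For $|\alpha|\le n$, apply $\p^\alpha$ to \eqref{P2}, multiply by $2W_\alpha$, where $W_\alpha=(V_\alpha,K_\alpha)=\p^\alpha W$, and integrate in $(x,\theta)$. The curl terms and the terms containing $h^{-1}\p_\theta$ have constant coefficients and are skew-symmetric, so they drop out. Since $S$ is symmetric, $2V_\alpha\cdot SYV_\alpha=Y(V_\alpha\cdot SV_\alpha)-V_\alpha\cdot(YS)V_\alpha$. We obtain
\[
\frac{\dd}{\dd t}\int\big(|W_\alpha|^2+hV_\alpha\cdot SV_\alpha\big)
=\int V_\alpha\cdot\Big((YS)V_\alpha-2[\p^\alpha,S]YV-2\p^\alpha(S\,YA)\Big).
\]
No negative power of $h$ is left. By \eqref{prod} and \eqref{Sbound}, the three terms in the last bracket have $L^2$ norms at most $C\|V\|_n$, $C\|V\|_n$ and $C$, respectively. Let $\mathcal E$ be the sum over $|\alpha|\le n$ of the integrals on the left. Then
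\[
\mathcal E\ge\tfrac12\|W\|_n^2,\qquad \mathcal E(0)=0,\qquad \mathcal E'\le C(1+\mathcal E).
\]
Gr\"onwall's inequality yields $\|W(t)\|_n\le C_n$ on $[0,T']$.

For small $h$, this is strictly better than \eqref{boot}. By continuity, the bound $\|W(t)\|_n\le C_n$ then holds as long as the solution exists. It controls the $C^1$ norm and gives $|W|\le\rho/2$ for small $h$. Taking $n=6$, we get a smooth solution on $[0,T]$. Taking $n$ arbitrary, we see that each of its norms is bounded as $h\to0$.

To return to $\R^3$, view $W$ as periodic in $x$. For each constant $\theta_0$, the field $W(t,x,\phi/h+\theta_0)$ has zero initial values and solves the vacuum Maxwell system outside the periodic copies of $\supp\chi$. It therefore vanishes at distance greater than $t$ from them. We restrict $W$ to the cell centered at the origin and extend it by zero.
\end{proof}

\section{The full expansion -- Proof of Theorem~\ref{thm_main}\ref{b}, \ref{c}}\label{sec_exp}

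\begin{proposition}\label{pr_exp}
The profile $V$ has a complete expansion in $\X$ with leading term $U_0-A_0$, where $U_0$ is given by \eqref{U0}.
\end{proposition}

\begin{proof}
Write $N=N(A+V)$. By \eqref{P}, $\tp\,\tn\cdot(V+hN)=0$. Since $V+hN=0$ for $t\le\delta$, we get
\begin{equation}\label{divV}
\tn\cdot(V+hN)=0.
\end{equation}
We eliminate $K$ from \eqref{P} and use \eqref{divV} to find
\[
(\tp^2-\tn\cdot\tn)V=h\big(\tn(\tn\cdot N)-\tp^2N\big).
\]
Multiplying by $h$ and expanding $\tp$ and $\tn$ turns this into
\begin{equation}\label{key}
h\Box V-2X\p_\theta V=-\Pi\p_\theta^2N+h\p_\theta L_1N+h^2L_2N,
\end{equation}
where $X=\p_t+\p_1$, $\Pi=\diag(0,1,1)$, and
\[
L_1N=2\p_tN+\nabla N_1+e_1\div N,\qquad L_2N=\nabla\div N-\p_t^2N.
\]

Let $\langle Z\rangle$ be the mean of $Z$ in $\theta$, and let $JZ$ be the primitive in $\theta$ of $Z-\langle Z\rangle$ with zero mean. Both maps are continuous on $\X$, and $J\p_\theta Z=Z-\langle Z\rangle$. The mean of \eqref{key} gives
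\begin{equation}\label{mean}
\langle V\rangle=h\,\Box^{-1}L_2\langle N\rangle.
\end{equation}
Applying $J$ to \eqref{key} and inserting \eqref{mean}, we obtain
\begin{equation}\label{key2}
2XV-\Pi\p_\theta N=h\Big(2X\Box^{-1}L_2\langle N\rangle+J\Box V-J(\p_\theta L_1+hL_2)N\Big).
\end{equation}

By \eqref{N}, \eqref{Eexp} and the expansion of $A$,
\[
N=\chi g'(\uE_0)(A_0+V)+hF_1(h,V)
\]
with $F_1$ admissible. In particular, the bracket in \eqref{key2} is admissible. Next, $g'(\uE_0)=|\uE_0|^2\diag(1,1,3)$, so \eqref{tau} gives
\[
\Pi\chi g'(\uE_0)=2(\p_1\tau)\Lambda,\qquad \Lambda=\diag(\lambda_1,\lambda_2,\lambda_3):=\diag(0,1,3).
\]
Since $XA_0=0$, equation \eqref{key2} takes the form
\begin{equation}\label{transport}
\T(A_0+V)=hF(h,V),\qquad \T=\p_t+\p_1-(\p_1\tau)\Lambda\p_\theta,
\end{equation}
with $F$ admissible.

The operator $\T$ is diagonal. Its $j$-th entry is a vector field along which $x-te_1$ and $\theta+\lambda_j\tau(x)$ are constant. Its inverse with zero initial values is thus
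\[
(\T^{-1}Z)_j(t,x,\theta)=\int_0^tZ_j\big(t-r,\ x-re_1,\ \theta+\lambda_j\tau(x)-\lambda_j\tau(x-re_1)\big)\,\dd r.
\]
This map is continuous on $\X$, since the substitution in $(x,\theta)$ preserves measure and has bounded derivatives. We also see that $\T U_0=0$. By \eqref{away}, $\tau=0$ on $\supp\Ui$, so $U_0=A_0=A_0+V$ at $t=0$. Therefore
\begin{equation}\label{id}
V=(U_0-A_0)+h\,\T^{-1}F(h,V).
\end{equation}
By Proposition~\ref{pr_bound}, $V$ is bounded in $\X$, and Lemma~\ref{lm_sub} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}\ref{b}, \ref{c}]
By Proposition~\ref{pr_bound}, the function \eqref{u} is a smooth solution of \eqref{beam}, compactly supported in $x$. So $E=h^{1/2}\uE+h^{3/2}u$ solves \eqref{wave}, \eqref{IC}. The condition \eqref{div} holds in $B_0$ by \eqref{Dsplit}, part \ref{a}, \eqref{divV} and $\div u^{\rm lin}=0$. Uniqueness follows from Proposition~\ref{pr_uniq}.

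Put $U=\Real(e^{\ii\theta}a_+)+V$. On all of $[0,T]\times\R^3$, we have the exact formula
\begin{equation}\label{global}
E=h^{1/2}\uE+h^{3/2}U(t,x,\phi/h,h)+h^{3/2}\Real\big(e^{\ii\phi_-/h}a_-\big).
\end{equation}
By Lemma~\ref{lm_free} and Proposition~\ref{pr_exp}, $U$ has a complete expansion $\sum h^kU_k$ in $\X$ with leading term \eqref{U0}. Truncate the expansions of $U$ and $a_-$ after $n$ terms. By \eqref{trace}, the error in \eqref{global} lies in $h^{n+3/2}\B^m_\sigma$. The retained terms of $a_-$ vanish in $B(0,R)$, which proves \eqref{full}. For \eqref{lead}, take $n=1$ and recall that $h^{-2}(\uE-\uE_0-h\uE_1)$ is bounded in $H^{s-1}(\R^3)\subset H^m(\R^3)$. Part \ref{b} is the case $\uE_0=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm_inv}}\label{sec_inv}

Let $x=(R,x')$ with $|x'|<R$. By \eqref{away}, the line through $x$ parallel to $e_1$ meets $\supp\Ui$ only where $x_1<0$. Hence $E(0,x)=h^{1/2}\uE(x)$, and the leading term of $a_-$ vanishes at $x$. Bounded families in $\X$ are uniformly bounded, so \eqref{global} gives the pointwise formula
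\[
h^{-3/2}\big(E_2(t,x)-E_2(0,x)\big)=U_{{\rm init},2}(x-te_1)\cos\Big(\frac{R-t}{h}+\tau(x)\Big)+O(h).
\]
For a dense set of $x'$ in the disk $|x'|<R$, there is a $t\in(R,2R_0)$ with $U_{{\rm init},2}(x-te_1)\ne0$. Letting $h\to0$ along sequences on which $(R-t)/h$ equals $0$ or $\pi/2$ modulo $2\pi$, we recover $e^{\ii\tau(x)}$. The function $\tau(R,\cdot)$ is continuous and vanishes for $|x'|\ge R$, so it is determined everywhere. By \eqref{tau}, it equals $\frac12|\uE_0|^2$ times the X-ray transform of $\chi$ in the direction $e_1$. The last claim follows from the injectivity of the X-ray transform. \qed

\section{Concluding remarks}

The harmonics described in \cite{ES} can be read off from \eqref{id}. The linear operators there preserve Fourier modes in $\theta$, while the quadratic and the cubic terms carry at least the factors $h$ and $h^2$, respectively. By induction, $U_k$ is a trigonometric polynomial of degree at most $k+1$. Also, $\langle A_0\rangle=0$ and \eqref{mean} give $\langle V\rangle=O(h)$, then $\langle N\rangle=O(h)$, and then $\langle V\rangle=O(h^2)$. So $U_0$ and $U_1$ have no zeroth harmonic.

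The scaling enters the existence proof through \eqref{Sbound}. Because the beam is weaker than the stationary field by the factor $h$, even the crude bound \eqref{boot} keeps the coefficients bounded, and the energy inequality becomes linear. This is why $T$ can be arbitrary, and why the estimate needs no information about the form of the solution.

\end{document}
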